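# Boundedness of product-quotient varieties of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Catanese, Grunewald and Pignatelli classified the surfaces $(C_1\times C_2)/G$ with $p_g=q=0$ that have only rational double points. We prove that the classification problem remains finite for all quotients of general type, with arbitrary singularities and any fixed $\chi(\mathcal O)$. The order of $G$ and the genera of the curves are bounded by an explicit linear function of $\chi$. This proves a conjecture of Bauer and Pignatelli. The proof rests on a volume inequality that holds in all dimensions with one absolute constant. For surfaces we also treat groups that exchange the two factors.

## 1. Introduction

We work over $\mathbb C$. Let $C_1,\dots,C_d$, with $d\ge2$, be smooth projective curves of genus at least $2$. Let $G$ be a finite group acting faithfully on each of them. Put
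$$Z=C_1\times\dots\times C_d,\qquad X=Z/G,$$
where the action is diagonal. Then $K_X^d=K_Z^d/|G|$. For $d=2$, the minimal resolution $S$ of $X$ is called a *product-quotient surface*.

### Previously known results

Bauer, Catanese, Grunewald and Pignatelli [BCGP] classified the product-quotient surfaces with $p_g=q=0$ for which $X$ has only rational double points. Free actions had been treated in [BCG]. Bauer and Pignatelli [BP12] extended the classification to arbitrary singularities under the assumption $K_S^2>0$. In [BP16] they raised the number of known families of general type with $p_g=0$ to $75$.

The paper [BP16] also introduced the invariant
$$\gamma(X)=\frac16\sum_{x\in\operatorname{Sing}X}\Big(\frac{a+a'}{n}+\sum_j(b_j-3)\Big).$$
Here $x$ has type $\frac1n(1,a)$, the integers $0<a,a'<n$ satisfy $aa'\equiv1 \pmod n$, and the $-b_j$ are the self-intersections of the exceptional curves over $x$. It is proved there that only finitely many families of general type exist once $p_g$, $q$ **and** $\gamma$ are fixed. The following was left open, apart from cases satisfying additional hypotheses.

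**Conjecture** ([BP16, §4]). *There is an explicit function of $p_g(S)$ and $q(S)$ that bounds $\gamma(X)$ from above for every product-quotient surface $S$ of general type.*

Bauer and Pignatelli also asked for an explicit $C$ such that $p_g=0$ and $K_S^2\le -C$ force $S$ not to be of general type. The classifications of Frapporti–Pignatelli [FP], for mixed actions, and of Fallucca [Fa25, Fa26] likewise prescribe $K_S^2$ in the regular case. To my knowledge, finiteness with only $p_g$ and $q$ fixed was unknown, even for $p_g=q=0$.

Such finiteness does not follow from the boundedness of minimal surfaces of general type. The surface $S$ can be far from minimal, and its two fibrations can become pencils with base points on the minimal model.

### New results

For a smooth projective $d$-fold $Y$, write $\operatorname{vol}(Y)=\limsup d!\,h^0(kK_Y)/k^d$.

**Theorem A.** *There is an absolute constant $c$, independent of $d$, with the following property. If a resolution $Y$ of $X$ is of general type, then*
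$$K_X^d\le c\cdot\operatorname{vol}(Y).$$
*For $d=2$ one can take $c=10^{287}$. For $d\ge7$, the variety $Y$ is always of general type and one can take $c=7^7$.*

**Theorem B.** *Let $S$ be a product-quotient surface of general type, and let $\chi=\chi(\mathcal O_S)$. Then each of*
$$|G|,\qquad g(C_1),\qquad g(C_2),\qquad \gamma(X),\qquad -K_S^2$$
*is at most $10^{300}\chi$. In particular the Bauer–Pignatelli conjecture holds, and product-quotient surfaces of general type with given $\chi$ form finitely many families.*

Every automorphism of $C_1\times C_2$ preserves or exchanges the factors [Ca]. A finite group $\Gamma\subset\operatorname{Aut}(C_1\times C_2)$ is called *minimal* if its factor-preserving subgroup acts faithfully on both curves. Every quotient of general type has a minimal presentation, obtained by first dividing out the elements that act on one factor only.

**Theorem C.** *There is an absolute constant $c'$ such that $|\Gamma|$, $g(C_1)$ and $g(C_2)$ are at most $c'\chi(\mathcal O_Y)$ whenever $\Gamma$ is minimal and a resolution $Y$ of $(C_1\times C_2)/\Gamma$ is of general type.*

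Thus finiteness also holds for mixed actions, including those with curves of fixed points.

**Theorem D.** *If a resolution of $X$ is not of general type, then $d\le6$ and $G$ has an abelian subgroup whose index is bounded by an absolute constant. For $d=2$ the index is at most $12\cdot10^{21}$.*

Section 7 shows that linear growth is optimal for $|G|$, the genera and $\gamma$. It also shows that the general type hypothesis cannot be dropped. The constants are too large for a computer enumeration, so I do not decide whether the $75$ known families with $p_g=0$ are all of them.

### Method

We count the local conditions that pluricanonical forms must satisfy in order to extend to a resolution. This technique is classical; see Tai [Ta], Borisov [Bo], and, for product-quotient varieties, Favale–Gleissner–Pignatelli [FGP].

The new point is to sort the conditions by the size of conjugacy classes. Elements with large classes impose few conditions in total. Elements with small classes can cause trouble only when a subgroup of index at most $12$ has a large centralizer. That centralizer gives many automorphisms of a cover of $X$, and we then use the following theorem.

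**Automorphism bound** (Hacon–McKernan–Xu [HMX]; Xiao [Xi] for $d=2$). *There is a constant $c_d$ such that every smooth projective $d$-fold $Y$ of general type satisfies $|\operatorname{Bir}(Y)|\le c_d\operatorname{vol}(Y)$. One can take $c_2=42^2$.*

### Notation

Let $\kappa(g)$ be the size of the conjugacy class of $g$ in $G$. Let $h_i$ be the genus of $C_i/G$, and let $m_{i1},\dots,m_{ir_i}\ge2$ be the branching orders of $C_i\to C_i/G$. Put
$$\theta_i=2h_i-2+\sum_j\Big(1-\frac1{m_{ij}}\Big)>0 .$$
Then $2g(C_i)-2=|G|\theta_i$ and $K_Z^d=d!\,|G|^d\prod\theta_i$.

Every signature $(h;m_1,\dots,m_r)$ with $\theta>0$ satisfies
$$\theta\ge\tfrac1{42},\qquad \theta\ge\tfrac r{126}.\tag{1}$$
This is immediate for $h\ge1$. For $h=0$, the minimum of $\theta$ is $1/42$ when $r=3$, is $1/6$ when $r=4$, and is $r/2-2$ when $r\ge5$.

Such a signature also satisfies
$$2h-2+\sum_j\big(1-\max(1/m_j,\,t)\big)\ge(1-6t)\,\theta\qquad(0\le t\le 1/6).\tag{2}$$
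Indeed, the left side is concave in $t$ and equals $\theta$ at $t=0$. If it were negative at $t=1/6$, then $h=0$, $r=3$, and the numbers $\min(m_j,6)$ would form a triple $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In each case $\theta<0$, a contradiction.

## 2. Pluricanonical forms on quotients

For a finite group $H\subset\operatorname{Aut}Z$, let $Y_H$ be a smooth projective model of $Z/H$.

A *divisor over $Z$* is a prime divisor $E$ on a normal birational model of $Z$, identified with its valuation. The order $\operatorname{ord}_E s$ of a rational pluricanonical form $s$ is computed at the generic point of $E$ on that model. It is nonnegative if $s$ is regular near the centre of $E$ on $Z$.

Let $g\in\operatorname{Aut}Z$ have order $n\ge2$. We say that $E$ *belongs to $g$* if $g$ preserves $E$, acts trivially on its residue field, and $g^*t/t$ has residue $\exp(2\pi\sqrt{-1}/n)$ for a uniformizer $t$. The centre of $E$ on $Z$ is then fixed pointwise by $g$.

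Suppose $E$ belongs to $g$. Let $f$ be regular at the centre of $E$, with $g^*f=\exp(2\pi\sqrt{-1}\,v)f$ and $0<v<1$. Then $\operatorname{ord}_Ef$ is nonnegative and congruent to $nv$ modulo $n$. Hence
$$\operatorname{ord}_E f\ge nv.\tag{3}$$

For a subset $\Sigma$ of a finite subgroup of $\operatorname{Aut}Z$, let $W_k(\Sigma)\subset H^0(Z,kK_Z)$ be the space of forms $s$ such that
$$\operatorname{ord}_E s\ge k(\operatorname{ord}(g)-1)\quad\text{for all } g\in\Sigma\setminus\{1\}\text{ and all }E\text{ belonging to }g.\tag{4}$$
Define
$$V(\Sigma)=\limsup_{k\to\infty}\frac{d!\,\dim W_k(\Sigma)}{k^d\,|G|^d}.$$
The normalization always uses the fixed group $G$.

**Lemma 1.** *For every finite group $H\subset\operatorname{Aut}Z$, we have $V(H)=|H|\operatorname{vol}(Y_H)/|G|^d$.*

*Proof.* The inertia group of $E$ in $H$ is cyclic, say of order $n_E$. If $n_E>1$, then $E$ belongs to one of its generators. So $W_k(H)$ consists of the rational $k$-canonical forms with $\operatorname{ord}_Es\ge k(n_E-1)$ for all $E$.

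Let $\pi:Z'\to Y_H$ be the normalization of $Y_H$ in $\mathbb C(Z)$. Let $F$ be the divisorial valuation of $\mathbb C(Y_H)$ below $E$, and let $\omega$ generate $K_{Y_H}$ at the centre of $F$. Then
$$\operatorname{ord}_E\pi^*\omega=n_E\operatorname{ord}_F\omega+n_E-1\ge n_E-1,$$
with equality when $E$ is a divisor on $Z'$. Therefore $W_k(H)=H^0(Z',k\pi^*K_{Y_H})$. The lemma follows because pullback by a finite surjective map multiplies volumes by the degree. ∎

In particular, if $Y_G$ is of general type, then
$$\frac{K_X^d}{\operatorname{vol}(Y_G)}=\frac{d!\prod\theta_i}{V(G)}.\tag{5}$$

**Lemma 2.** *Let $P$ be an isolated fixed point of $g$. Choose local parameters at $P$ with $g^*z_i=\exp(2\pi\sqrt{-1}\,v_i)z_i$ and $0<v_i<1$. Let $I_k\subset\mathcal O_{Z,P}$ be generated by the monomials $z^u$ with*
$$\sum_i v_i(u_i+k)\ge k.$$
*If $s=f\,(dz_1\wedge\dots\wedge dz_d)^k$ with $f\in I_k$, then (4) holds for every $E$ that belongs to $g$ and has centre $P$. The colength of $I_k$ is at most $k^d/(d!\prod v_i)$.*

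*Proof.* The form $\bigwedge dz_i/z_i$ has at most a simple pole along $E$. With $n=\operatorname{ord}(g)$, inequality (3) therefore gives $\operatorname{ord}_Es\ge nk-k$.

For the monomials $z^u\notin I_k$, the cubes $u+[0,1)^d$ are disjoint. They lie in the simplex $\{x\ge0:\sum v_ix_i\le k\}$, whose volume is $k^d/(d!\prod v_i)$. ∎

## 3. Three estimates

If $g\in G\setminus\{1\}$ fixes $p\in C_i$, let $2\pi v(g,p)$ be its rotation angle at $p$, with $0<v(g,p)<1$. Put
$$\lambda_i(g)=\frac1{|G|}\sum_{p\in C_i,\ gp=p}\frac1{v(g,p)}.$$
Choose a point of $C_i$ above the $j$-th branch point. Let $g_{ij}$ be the generator of its stabilizer with rotation angle $2\pi/m_{ij}$.

**Lemma 3 (large conjugacy classes).** *Let $L\ge1$.*

*(a) We have*
$$\sum_{g\ne1,\ \kappa(g)\ge L}\lambda_i(g)^2\le110\,r_i^2L^{-0.9}.$$

*(b) Suppose $1\in\Sigma\subset G$ and $\kappa(g)\ge L$ for all $g\in G\setminus\Sigma$. Then*
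$$V(G)\ \ge\ V(\Sigma)-\sum_{g\in G\setminus\Sigma}\prod_i\lambda_i(g)\ \ge\ V(\Sigma)-110\,r_1\cdots r_d\,L^{-0.9}.$$

*Proof.* (a) For a conjugacy class $\mathcal C\neq\{1\}$, put
$$S_j(\mathcal C)=\{a:1\le a<m_{ij},\ g_{ij}^a\in\mathcal C\}.$$
For fixed $j$ these sets are disjoint, and $|S_j(\mathcal C)|\le|\mathcal C|$.

Let $g\in\mathcal C$. Above the $j$-th branch point, $g$ has $|G|/(|\mathcal C|m_{ij})$ fixed points with $v=a/m_{ij}$ if $a\in S_j(\mathcal C)$, and none otherwise. Hence $\lambda_i=\sum_j\lambda_{ij}$, where
$$\lambda_{ij}(g)=\frac1{|\mathcal C|}\sum_{a\in S_j(\mathcal C)}\frac1a\ \le\ 1 .$$
Cauchy–Schwarz and the inequality $\sum_{a\le n}a^{-0.9}\le10\,n^{0.1}$ give
$$\sum_{g\in\mathcal C}\lambda_{ij}(g)^2=\frac1{|\mathcal C|}\Big(\sum_{a\in S_j(\mathcal C)}\frac1a\Big)^2\le10\,|\mathcal C|^{-0.9}\sum_{a\in S_j(\mathcal C)}a^{-1.1}.$$
Since $\sum_{a\ge1}a^{-1.1}\le11$, the sum over all classes of size at least $L$ is at most $110L^{-0.9}$. The triangle inequality in $\ell^2$ now gives (a).

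(b) The fixed locus of $g\ne1$ on $Z$ is the product of its finite fixed sets on the $C_i$. By Lemma 2, condition (4) for $g$ is implied by at most $\frac{k^d}{d!}|G|^d\prod_i\lambda_i(g)$ linear conditions. This proves the first inequality. For the second, use $\lambda_i\le r_i$ for $i\ge3$, and apply Cauchy–Schwarz and (a) to $\lambda_1\lambda_2$. ∎

**Lemma 4 (product sections).** *Let $\Sigma\subset G$ be invariant under conjugation and contain $1$. Let $a_{ij}$ be the least integer $a\ge1$ with $g_{ij}^a\in\Sigma$. Take rational numbers $w_i\ge0$ with $\sum w_i\ge1$, and put*
$$\theta_i'=2h_i-2+\sum_j\Big(1-\max\Big(\frac1{m_{ij}},\frac{w_i}{a_{ij}}\Big)\Big).$$
*If all $\theta_i'$ are positive, then $V(\Sigma)\ge d!\prod\theta_i'$.*

*Proof.* For $p\in C_i$ above the $j$-th branch point, put $y_p=\max(1,w_im_{ij}/a_{ij})$. The $\mathbb Q$-divisor
$$D_i=K_{C_i}-\sum_p(y_p-1)\,p$$
has degree $|G|\theta_i'$. By Riemann–Roch, it suffices to show that $\bigotimes_iH^0(C_i,\lfloor kD_i\rfloor)\subset W_k(\Sigma)$.

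Let $g\in\Sigma\setminus\{1\}$ fix $(p_1,\dots,p_d)$. If $p_i$ lies above the $j$-th branch point, then $v_i=v(g,p_i)\ge a_{ij}/m_{ij}$. Thus $v_iy_{p_i}\ge w_i$. Every monomial $z^u$ in the local expansion of one of our sections has $u_i+k\ge ky_{p_i}$. Therefore $\sum v_i(u_i+k)\ge k$, and Lemma 2 applies. ∎

**Lemma 5 (centralizers).** *Suppose $Y_G$ is of general type. Then every subgroup $H\subset G$ satisfies*
$$V(H)\ge\frac1{c_d\,[G:H]\,[G:C_G(H)]^{d-1}}.$$

*Proof.* The variety $Y_H$ is of general type, because it dominates $Y_G$ and has the same dimension. The group $\{1\}\times C_G(H)^{d-1}$ acts factorwise on $Z$. It commutes with the diagonal copy of $H$ and meets it trivially, so it acts faithfully on $Z/H$. The automorphism bound gives $|C_G(H)|^{d-1}\le c_d\operatorname{vol}(Y_H)$. Now apply Lemma 1. ∎

## 4. A dichotomy

Fix $N\ge1$ and let $\Sigma=\{g\in G:\kappa(g)\le N\}$. Consider one of the curves and drop the index $i$. With the weight $w=1/2$, the number $\theta'$ of Lemma 4 becomes
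$$\theta'=2h-2+\sum_j\Big(1-\frac1{b_j}\Big),\qquad b_j=\min(m_j,2a_j)\ge2.\tag{6}$$

**Lemma 6.** *If $\theta'\le0$, then $r\le4$, and $G$ has a subgroup of index at most $12$ generated by at most three elements of $\Sigma$.*

*Proof.* From $\theta'\le0<\theta$ we get $h=0$ and $r\in\{3,4\}$. If $r=4$, all $b_j$ equal $2$.

The monodromy of the cover is a surjection
$$\Phi=\pi_1(\mathbb P^1\setminus\{r\text{ points}\})=\langle x_1,\dots,x_r\mid x_1\cdots x_r\rangle\longrightarrow G.$$
The image $g_j$ of $x_j$ generates a stabilizer above the $j$-th point. Since $\kappa(g)$ depends only on the conjugacy class of $\langle g\rangle$, we have $g_j^{a_j}\in\Sigma$.

Call $j$ *marked* if $2a_j<m_j$. Some index is marked, because $\theta'\ne\theta$. Put $e_j=a_j$ if $j$ is marked, and $e_j=m_j$ otherwise. Thus:

- if $j$ is marked, then $b_j=2e_j$ and $g_j^{e_j}\in\Sigma$;
- if $j$ is unmarked, then $b_j=e_j$ and $g_j^{e_j}=1$.

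*Case 1: at most one $e_j$ exceeds $1$.* Then $r-1\le3$ of the $g_j$ lie in $\Sigma$, and they generate $G$.

*Case 2: exactly two of the $e_j$ exceed $1$, and they are different.* Then $r=3$, and any two of the $g_j$ generate $G$. Relabel so that $1=e_3<e_1<e_2$. We have $b_3=2$, so $1/b_1+1/b_2\ge1/2$. This forces $e_1\le3$. If $e_1=3$, the index $1$ is unmarked, since $1/6+1/4<1/2$. In that case $g_1^3=1$.

The subgroup
$$\big\langle\, g_1^{e_1},\ \ g_1^tg_3g_1^{-t}\ \ (0\le t<e_1)\,\big\rangle$$
is normal of index at most $e_1$. The displayed generators lie in $\Sigma$, and at most three of them are nontrivial.

*Case 3: all other cases.* Put
$$\varepsilon=2-\sum_j\Big(1-\frac1{e_j}\Big)=-\theta'+\sum_{j\text{ marked}}\frac1{2e_j}>0 .$$
The $e_j$ that exceed $1$ therefore form one of the signatures $(e,e)$, $(2,2,e)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. So there is a Galois cover $\mathbb P^1\to\mathbb P^1$ of degree $n=2/\varepsilon$, with ramification index $e_j$ over the $j$-th point and no other ramification.

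The number of points above the marked points is
$$\sum_{j\text{ marked}}\frac n{e_j}\le2n\varepsilon=4.\tag{7}$$
Some marked $j$ has $b_j\le6$. Indeed, if any $b_j$ exceeds $6$, then the $b_j$ form a triple $(2,2,b)$, and one of the two entries $2$ is marked because $\theta>0$. For this $j$, inequality (7) gives $n\le4e_j\le12$.

The cover corresponds to a subgroup of index $n$ in $\Phi$, which is the fundamental group of a punctured sphere. It is generated by loops around all punctures but one, and we omit a puncture above a marked point. Each loop is conjugate in $\Phi$ to the corresponding $x_j^{e_j}$. The loops above unmarked points map to $1\in G$. By (7), at most three other loops remain, and they map into $\Sigma$. The image of this subgroup in $G$ has the required properties. ∎

Choose $N_d$ with $110\cdot126^d\,N_d^{-0.9}\le1$. One can take $N_2=10^7$.

**Proposition 7.** *At least one of the following holds.*

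1. *$V(G)\ge42^{-d}$.*
2. *Some $r_i$ is at most $4$, and $G$ has a subgroup $H_0$ with $[G:H_0]\le12$ and $[G:C_G(H_0)]\le N_d^3$.*

*Proof.* Take $N=N_d$ and all $w_i=1/2$. If some $\theta_i'\le0$, Lemma 6 gives the second alternative, since each of the three generators has a centralizer of index at most $N_d$.

Otherwise (1) applies to the signatures in (6). It gives $\theta_i'\ge1/42$ and $r_i\le126\,\theta_i'$. By Lemmas 3 and 4,
$$V(G)\ge\big(d!-110\cdot126^dN_d^{-0.9}\big)\prod\theta_i'\ge42^{-d}.\qquad∎$$

## 5. Proofs of Theorems A, B and D

### Proof of Theorem A

**Step 1: $d\ge7$.** Apply Lemma 4 with $\Sigma=G$, so that all $a_{ij}=1$, and with $w_i=1/d$. By (2),
$$V(G)\ge(1-6/d)^d\,d!\prod\theta_i\ge7^{-7}\,d!\prod\theta_i .$$
So $Y_G$ is of general type, and (5) gives the claim. It now suffices to find a constant for each $d\le6$.

**Step 2: some $\theta_i\ge14$.** Say $i=1$. Apply Lemma 4 with $\Sigma=G$ and $w=(6/7,1/7,0,\dots,0)$. Since $2h_1+r_1\ge\theta_1+2$,
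$$\theta_1'=2h_1-2+\frac{r_1}7\ge\frac{\theta_1-12}7\ge\frac{\theta_1}{49}.$$
By (2) we have $\theta_2'\ge\theta_2/7$, and $\theta_i'=\theta_i$ for $i\ge3$. So (5) gives $K_X^d\le343\operatorname{vol}(Y_G)$.

**Step 3: all $\theta_i<14$.** Then all $r_i\le31$. By (5), it suffices to bound $V(G)$ from below by a positive number depending only on $d$. We may assume that the second alternative of Proposition 7 holds. Then
$$110\,r_1\cdots r_d\le B:=440\cdot31^{d-1}.$$

Put $q_0=N_d^3$. Recursively choose $L_t\ge1$ and $q_{t+1}$, depending only on $d$ and $t$, such that
$$BL_t^{-0.9}\le\frac1{24\,c_d\,q_t^{d-1}},\qquad q_{t+1}\ge q_tL_t .$$
Suppose that $H_t\supset H_0$ is a subgroup with $[G:C_G(H_t)]\le q_t$. There are two possibilities.

If every $g\in G\setminus H_t$ has $\kappa(g)\ge L_t$, then Lemmas 3 and 5 give
$$V(G)\ge\frac1{12\,c_d\,q_t^{d-1}}-BL_t^{-0.9}\ge\frac1{24\,c_d\,q_t^{d-1}},$$
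and we stop. This includes the case $H_t=G$.

Otherwise choose $g\notin H_t$ with $\kappa(g)<L_t$, and put $H_{t+1}=\langle H_t,g\rangle$. Then $[G:C_G(H_{t+1})]\le q_tL_t\le q_{t+1}$, and we continue.

Each enlargement at least halves the index, and $[G:H_0]\le12$. So the process stops at some $t\le3$. Hence
$$V(G)\ge\frac1{24\,c_d\,q_3^{d-1}},$$
which proves the existence of the constant.

**The constant for $d=2$.** Here $24c_2B=42336\cdot13640<10^9$, so we can take $L_t=10^{10}q_t^{10/9}$. The values
$$q_0=10^{21},\qquad q_1=10^{55},\qquad q_2=10^{127},\qquad q_3=10^{279}$$
are then admissible. By (5),
$$\frac{K_X^2}{\operatorname{vol}(Y_G)}\le2\cdot14^2\cdot42336\cdot10^{279}<10^{287}.\qquad∎$$

### Proof of Theorem D

By Step 1 we have $d\le6$. By Lemma 1 we have $V(G)=0$, so the second alternative of Proposition 7 holds. The subgroup $H_0\cap C_G(H_0)$ is abelian and has index at most $12N_d^3$. ∎

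### Proof of Theorem B

The Bogomolov–Miyaoka–Yau inequality for the minimal model gives $\operatorname{vol}(S)\le9\chi$. Hence $K_X^2\le10^{288}\chi$ by Theorem A. Since $K_X^2=2|G|\theta_1\theta_2$, inequality (1) gives
$$|G|\le882\,K_X^2,\qquad g(C_i)-1=\frac{K_X^2}{4\theta_{3-i}}\le11\,K_X^2 .$$

For a singular point $x\in X$, let $n_x$ be the order of the corresponding stabilizer. Let $l$ be the number of exceptional curves of $S\to X$, and put $\mu=\sum_x(1-1/n_x)$. A Hirzebruch–Jung string over $x$ has between $1$ and $n_x-1$ components, so $\mu\le l\le\sum_xn_x$.

Fix a branch point on each of $C_1/G$ and $C_2/G$, of orders $m$ and $m'$. There are $|G|^2/(mm')$ points of $Z$ above this pair. A singular point $x$ above the pair accounts for $|G|/n_x$ of them, and $n_x^2\le mm'$. Summing over these $x$ gives
$$\sum n_x\le mm'\sum\frac1{n_x}\le|G| .$$
Summing over all pairs and using (1), we obtain
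$$\mu\le l\le r_1r_2|G|\le7938\,K_X^2 .$$

By [BP16, §§4–5],
$$\tfrac12K_X^2=4\chi+2\gamma-\mu,\qquad K_S^2=8\chi-2\gamma-l .$$
Therefore $\gamma\le4000\,K_X^2$ and $-K_S^2\le16000\,K_X^2$. This proves all the stated bounds.

For fixed $\chi$, only finitely many groups, signatures and monodromy homomorphisms are now possible. By Riemann's existence theorem they give finitely many families. ∎

## 6. Mixed actions: proof of Theorem C

By Theorem B, we may assume that the factor-preserving subgroup $G$ has index $2$ in $\Gamma$. By [Ca, Prop. 3.16], recalled in [FP, §1], we can write $Z=C\times C$ so that the following hold. The two actions of $G$ have the same image $\bar G\subset\operatorname{Aut}C$, and every $\sigma\in\Gamma\setminus G$ has the form
$$\sigma(x,y)=(ay,bx),\qquad a,b\in\bar G .$$
Write $h,r,\theta$ for the invariants of $C\to C/\bar G$.

It suffices to bound $V(\Gamma)/\theta^2$ from below by a positive absolute constant. Indeed, Lemma 1 gives $|G|V(\Gamma)=2\operatorname{vol}(Y_\Gamma)\le18\chi$. So $|G|\theta^2$ is then at most a constant times $\chi$, and Theorem C follows from (1).

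**Step 1: $\theta\ge26$.** Put $\delta=2h-2+r/2$. Then $\delta\ge\theta/2-1\ge\max(12,\theta/3)$.

Let $D_1,D_2$ be the divisors from the proof of Lemma 4, for $\Sigma=G$ and $w=(1/2,1/2)$. Both have degree $|G|\delta$. Let $R$ be the pullback to $Z$ of the diagonal of $(C/\bar G)^2$, and put
$$D=\mathrm{pr}_1^*D_1+\mathrm{pr}_2^*D_2-2R .$$
We claim that $H^0(Z,kD)\subset W_k(\Gamma)$ for sufficiently divisible $k$. The conditions coming from $G$ hold by the proof of Lemma 4.

Let $E$ belong to an element $\sigma\in\Gamma\setminus G$ of order $n$. Its centre lies in $R$. Near a point of the centre, $R$ has an equation $\varphi=t(x)-t(y)$, where $t$ is a local parameter on $C/\bar G$. We have $\sigma^*\varphi=-\varphi$, so $\operatorname{ord}_E\varphi\ge n/2$ by (3). A regular form divisible by $\varphi^{2k}$ thus has order at least $kn$ along $E$. This proves the claim.

The degree of $D$ on a fibre is $|G|(\delta-2)>0$, and
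$$D^2=|G|^2\big(2\delta^2-8\delta-4(2h-2)\big)\ge|G|^2(2\delta^2-12\delta)\ge|G|^2\delta^2 .$$
Riemann–Roch gives $V(\Gamma)\ge\delta^2\ge\theta^2/9$.

From now on assume $\theta<26$. The word "bounded" will mean bounded by an absolute constant. The numbers $h$ and $r$ are bounded, so $\Gamma$ has a bounded number of generators. We must bound $V(\Gamma)$ from below.

**Step 2: conditions imposed by $\sigma\in\Gamma\setminus G$.** Suppose first that $\sigma^2\ne1$. The first projection embeds the fixed locus of $\sigma$ in the fixed set of $\sigma^2$ on $C$. At a fixed point $(x,y)$, the exponents $v_i$ of Lemma 2 are $v/2$ and $(v+1)/2$, where $v=v(\sigma^2,x)$. So imposing (4) for $\sigma$ lowers $V$ by at most $4\lambda_1(\sigma^2)/|G|$.

Suppose next that $\sigma^2=1$. The fixed locus is then the graph $F$ of an automorphism, with $K_ZF=2|G|\theta$ and $F^2=-|G|\theta$. Condition (4) holds for forms vanishing to order $k$ along $F$. This vanishing imposes at most
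$$\sum_{j=0}^{k-1}h^0\big(F,(kK_Z-jF)|_F\big)\le3k^2|G|\theta+k$$
conditions. So it lowers $V$ by at most $6\theta/|G|$.

Define $\ell(1)=6\theta$, and $\ell(g)=4\lambda_1(g)$ for $g\in G\setminus\{1\}$. By Lemma 3(a) with $L=1$, we have $\sum_g\ell(g)^2\le M^2$ for an absolute constant $M$.

For a subgroup $H\subset\Gamma$, put $T=\Gamma\setminus(G\cup H)$. Let $\nu(H)$ be the largest size of a fibre of the map $T\to G$, $\sigma\mapsto\sigma^2$. Since $|T|\le|G|$, Cauchy–Schwarz gives $\sum_{\sigma\in T}\ell(\sigma^2)\le M\sqrt{\nu(H)|G|}$. Counting the conditions from $G\setminus H$ as in Lemma 3, we get
$$V(\Gamma)\ge V(H)-\sum_{g\in G\setminus H}\lambda_1(g)\lambda_2(g)-M\sqrt{\nu(H)/|G|}.\tag{8}$$

**Step 3: a large abelian normal subgroup.** The surface $Y_G$ is of general type. By Theorem A, (5) and (1), we have $V(G)\ge\eta$ for an absolute constant $\eta>0$.

Apply (8) with $H=G$. Either $V(\Gamma)\ge\eta/2$ and we are done, or some element has at least $\varepsilon|\Gamma|$ square roots in $\Gamma$, where $\varepsilon>0$ is absolute. Assume the latter.

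Let $k(\Gamma)$ be the number of conjugacy classes of $\Gamma$. By the Frobenius–Schur formula, the number of square roots of an element is at most
$$\sum_{\psi\in\operatorname{Irr}\Gamma}\psi(1)\le\sqrt{k(\Gamma)|\Gamma|}.$$
Hence $k(\Gamma)\ge\varepsilon^2|\Gamma|$. By a theorem of P. M. Neumann [Ne], a finite group with this property has normal subgroups $\Gamma_1\subset \Gamma_2$ such that $\Gamma_2/\Gamma_1$ is abelian and both $|\Gamma_1|$ and $[\Gamma:\Gamma_2]$ are bounded in terms of $\varepsilon$.

By Schreier's lemma, $\Gamma_2$ has a bounded number of generators. Each has at most $|\Gamma_1|$ conjugates in $\Gamma_2$. So the centre of $\Gamma_2$ has bounded index. Its intersection $A$ with $G$ is an abelian normal subgroup of $\Gamma$ of bounded index.

**Step 4: conclusion.** Let $A\times A$ act factorwise on $Z$ through the two actions of $G$. This group is normalized by $\Gamma$ and meets $\Gamma$ in the diagonal copy of $A$.

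Identify $Q=(A\times A)/A$ with $A$ by $(a,b)\mapsto ab^{-1}$. An element $g\in G$ acts on $Q$ by $a\mapsto gag^{-1}$. An element $\sigma\in\Gamma\setminus G$ acts by $a\mapsto\sigma a^{-1}\sigma^{-1}$. For $\tau\in\Gamma$ put $\rho(\tau)=[Q:Q^\tau]$, where $Q^\tau$ is the fixed subgroup. We use two facts.

- For $g\in G$ we have $\rho(g)=[A:C_A(g)]\le\kappa(g)$.
- For $\sigma\notin G$ we have $(a\sigma)^2=a\cdot\sigma a\sigma^{-1}\cdot\sigma^2$. So the nonempty fibres of the squaring map on $A\sigma$ have size $|A|/\rho(\sigma)$.

Let $H$ be a subgroup with $A\subset H\subset\Gamma$. The preimage of $Q^H$ in $A\times A$ normalizes $H$ and meets it in $A$. Hence $Q^H$ acts faithfully on $Z/H$, whose resolution is of general type. Xiao's bound and Lemma 1 give
$$V(H)\ge\frac{|A|\,|Q^H|}{42^2|G|^2}\ge\frac{\eta'}{[Q:Q^H]}$$
for an absolute constant $\eta'>0$.

Suppose that $\rho\ge L$ on $\Gamma\setminus H$. The set $T$ is a union of at most $[G:A]$ cosets of $A$, so $\nu(H)\le|G|/L$. By (8) and Lemma 3(a),
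$$V(\Gamma)\ge\frac{\eta'}{[Q:Q^H]}-110\,r^2L^{-0.9}-ML^{-1/2}.\tag{9}$$

Start with $H=A$, for which $[Q:Q^H]=1$. Given a bound $[Q:Q^H]\le q$, choose $L\ge1$, depending only on $q$, so that the two error terms in (9) sum to at most $\eta'/(2q)$. If $\rho\ge L$ outside $H$, then $V(\Gamma)\ge\eta'/(2q)$ and we stop. Otherwise adjoin to $H$ an element outside $H$ with $\rho<L$, and replace $q$ by $qL$.

There are at most $\log_2[\Gamma:A]$ enlargements, so the final $q$ is bounded. Hence $V(\Gamma)$ is bounded from below by a positive absolute constant. ∎

## 7. Sharpness

**The bound on $\gamma$ must grow linearly.** Let $C$ be the curve $y^3=f(x)$, where $f$ is squarefree of degree $3n$ and $n\ge2$. Let $G=\mathbb Z/3$ act in the same way on both factors of $C\times C$. Lemma 4 with $\Sigma=G$ and $w=(1/2,1/2)$ shows that $S$ is of general type. The quotient has $9n^2$ singular points, all of type $\frac13(1,1)$. The definition of $\gamma$ and the formulas of Section 5 give
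$$\gamma=n^2,\qquad\chi=4n^2-6n+3 .$$

**So must the bounds on the genera and on $|G|$.** If $G$ is trivial and $g(C_1)=2$, then $g(C_2)=\chi+1$. The Beauville surfaces built from Fermat curves of degree $n\geq5$ prime to $6$ (see [Ca]) have $|G|=n^2$ and $\chi=(n-3)^2/4$.

**General type is necessary.** Let $p\ge5$ be prime, let $C$ be the curve $y^p=x(x-1)$, and let $G=\mathbb Z/p$ act in the same way on both factors. With $w=y_1/y_2$, the quotient is birational to
$$x_1(x_1-1)=w^p\,x_2(x_2-1).$$
This is a conic over $\mathbb C(w)$ with a rational point. So $S$ is rational and $\chi=1$, while $|G|=p$ and $K_X^2=2(p-3)^2/p$ are unbounded.

## References

- **[BCG]** I. Bauer, F. Catanese, F. Grunewald, *The classification of surfaces with $p_g=q=0$ isogenous to a product of curves*, Pure Appl. Math. Q. 4 (2008), 547–586.
- **[BCGP]** I. Bauer, F. Catanese, F. Grunewald, R. Pignatelli, *Quotients of products of curves, new surfaces with $p_g=0$ and their fundamental groups*, arXiv:0809.3420.
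- **[BP12]** I. Bauer, R. Pignatelli, *The classification of minimal product-quotient surfaces with $p_g=0$*, arXiv:1006.3209.
- **[BP16]** I. Bauer, R. Pignatelli, *Product-quotient surfaces: new invariants and algorithms*, arXiv:1308.5508.
- **[Bo]** L. Borisov, *Finiteness theorem for Sp(4,Z)*, arXiv:alg-geom/9510002.
- **[Ca]** F. Catanese, *Fibred surfaces, varieties isogenous to a product and related moduli spaces*, Amer. J. Math. 122 (2000), 1–44.
- **[Fa25]** F. Fallucca, *On the classification of product-quotient surfaces with $q=0$, $p_g=3$ and their canonical map*, arXiv:2405.04425.
- **[Fa26]** F. Fallucca, *A minimality criterion for surfaces of general type with applications to product-quotient surfaces*, arXiv:2608.19461.
- **[FGP]** F. Favale, C. Gleissner, R. Pignatelli, *The pluricanonical systems of a product-quotient variety*, arXiv:1810.01122.
- **[FP]** D. Frapporti, R. Pignatelli, *Mixed quasi-étale quotients with arbitrary singularities*, arXiv:1302.3717.
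- **[HMX]** C. Hacon, J. McKernan, C. Xu, *On the birational automorphisms of varieties of general type*, Ann. of Math. 177 (2013), 1077–1111.
- **[Ne]** P. M. Neumann, *Two combinatorial problems in group theory*, Bull. London Math. Soc. 21 (1989), 456–458.
- **[Ta]** Y.-S. Tai, *On the Kodaira dimension of the moduli space of abelian varieties*, Invent. Math. 68 (1982), 425–439.
- **[Xi]** G. Xiao, *Bound of automorphisms of surfaces of general type*, I, Ann. of Math. 139 (1994), 51–77; II, J. Algebraic Geom. 4 (1995), 701–793.
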